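\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand\F{{\mathbb{F}}}
\newcommand\Z{{\mathbb{Z}}}
\newcommand\N{{\mathbb{N}}}
\newcommand\Q{{\mathbb{Q}}}
\newcommand\ord{{\mathrm{ord}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Short proofs for additive bases in groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short elementary proofs of the theorems of Lambert, L\^e and Plagne on deleting an element from a basis of an infinite abelian group $G$. The bound $S_G(h)\le 2h$, previously proved with invariant means, follows from a double count in a finite box. The three upper bounds for $X_G$ follow from a single argument, which gives $X_G(h)\le h^2+h-2$ for all $h\ge2$ with no hypothesis on $G$.
\end{abstract}

\maketitle

\section{Introduction}

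\subsection{Background}
Throughout, $G$ is an infinite abelian group and $h\ge 2$ is an integer (the case $h=1$ is trivial). For $A\subset G$, let $nA$ be the set of sums of $n$ elements of $A$, repetitions allowed, with $0A=\{0\}$, and let $n\cdot A=\{na:a\in A\}$. \textit{Almost all} means all but finitely many, and $A\sim G$ means that $A$ contains almost all elements of $G$.

The \textit{order} $\ord^*_G(A)$ is the least $n$ with $nA\sim G$, or $\infty$ if there is none. A set of finite order is a \textit{basis}. A basis $A$ of order $h$ is \textit{nice} if $hA=G$, and \textit{minimal} if deleting any one element increases its order. We call $B$ a \textit{weak basis of order at most $h$} if $B\cup 2B\cup\dots\cup hB\sim G$.

An element $a$ of a basis $A$ is \textit{regular} if $A\setminus\{a\}$ is again a basis, and \textit{exceptional} otherwise. As $A$ ranges over the sets with $hA\sim G$, three functions measure the effect of a deletion:
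\begin{itemize}
\item $E_G(h)$ is the supremum of the number of exceptional elements of $A$;
\item $X_G(h)$ is the supremum of $\ord^*_G(A\setminus\{a\})$ for regular $a\in A$;
\item $S_G(h)$ is the least $s$ such that every $A$ satisfies $\ord^*_G(A\setminus\{a\})\le s$ for almost all $a\in A$.
\end{itemize}

The subject began in $\N$, where Erd\H{o}s and Graham \cite{eg} found that $X$ grows quadratically (see \cite{pl} for sharper bounds) and Cassaigne and Plagne \cite{cp} proved that $h+1\le S(h)\le 2h$. Lambert, L\^e and Plagne \cite{llp} carried the theory over to groups. Their main results are that every $G$ has a nice minimal basis of order $h$ and satisfies
\[
E_G(h)\le h-1,\qquad h+1\le S_G(h)\le 2h,
\]
and that $X_G$ is quadratic for some groups and linear for others. Their upper bound for $S_G$ rests on the amenability of $G$. They bound $X_G(h)$ by three different arguments, which apply when $G/m\cdot G$ is finite for $1\le m\le h$, when $G$ has prime exponent, and when $h\le 3$. Bienvenu, Girard and L\^e \cite{bgl} developed the method of invariant means further. They extended the bound for $S_G$ to a class of semigroups and showed that $X_G(h)\le(1+o(1))h^3$ for all $G$, which is the best general estimate known to us.

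\subsection{Our work}
We prove all the theorems of \cite{llp}, with the same or better bounds, and without using any lemma from that paper. The only outside result needed is the Pr\"ufer--Baer theorem that an abelian group of finite exponent is a direct sum of cyclic groups \cite[Theorem 6]{ka}. It enters once, in the proof of the following statement, which is \cite[Theorem 1]{llp}.

\begin{theorem}\label{th:minimal}
The group $G$ has a nice minimal basis of order $h$.
\end{theorem}

Next comes \cite[Theorem 2]{llp}.

\begin{theorem}\label{th:e}
We have $E_G(h)\le h-1$. Equality holds for $G=\F_2[t]$, whereas $E_\Q(h)=0$.
\end{theorem}

For $X_G$, the new observation is that if a basis $B$ is a weak basis of order at most $h$, then so is each of its sumsets $mB$, $m\ge1$. This removes the need to study the quotients $G/m\cdot G$, or to treat small $h$ separately.

\begin{theorem}\label{th:x}
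\begin{enumerate}[(i)]
\item We have $h+1\le X_G(h)\le h^2+h-2$.
\item If $\Z$ is a quotient of $G$, then $X_G(h)\ge\lfloor h(h+4)/3\rfloor$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:torsion}
\begin{enumerate}[(i)]
\item If $G$ has finite exponent $e$, then $X_G(h)\le eh$.
\item If $G$ has prime exponent $p$ and $h\ge 3(p-1)/2$, then $X_G(h)\ge 2h-3p+5$. If $p=2$, then $X_G(h)=2h$.
\end{enumerate}
\end{theorem}

These contain Theorems 3 to 6 of \cite{llp}. The upper bounds there are $h^2+h-1$ plus a nonnegative term depending on the quotients, $ph+p-1$ in prime exponent $p$, and $5$ and $17$ for $h=2$ and $3$. The exact value for $p=2$ was asked for in \cite[Section 5.2]{llp}.

Our last statement consists of Theorems 7 and 8 of \cite{llp}. Its upper bound is obtained by a finite count, with no mean, density or limit.

\begin{theorem}\label{th:s}
We have $h+1\le S_G(h)\le 2h$. Moreover, $S_G(2)=3$.
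\end{theorem}

Section \ref{sec:prelim} contains the one lemma needed for $E_G$ and $S_G$. Minimal bases are constructed in Section \ref{sec:minimal}, and Sections \ref{sec:e}, \ref{sec:x} and \ref{sec:s} deal with $E_G$, $X_G$ and $S_G$ in turn.

\section{Preliminaries}\label{sec:prelim}

Bases are infinite, and translating a set does not change its order. Also, if $U\sim G$ and $F$ is finite, then $x+F\subset U$ for almost all $x$. We use these facts without comment.

The following way of absorbing the occurrences of a deleted element goes back to \cite{eg} and underlies the arguments of \cite{cp,llp,bgl}.

\begin{lemma}\label{lem:absorb}
Let $hA\sim G$, $a\in A$ and $B=A\setminus\{a\}$.
\begin{enumerate}[(i)]
\item If some $x\in G$ satisfies $x+ia\in(k+i)B$ for all $0\le i<h$, then $\ord^*_G(B)\le k+h$.
\item If $a+nB$ meets $(n+1)B$, then $\ord^*_G(B)\le (h-1)n+h$.
\end{enumerate}
\end{lemma}

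\begin{proof}
(i) For almost all $y$ we have $y-x\in hA\setminus\{ha\}$, so $y-x\in ia+(h-i)B$ for some $0\le i<h$. Then $y\in(k+h)B$.

(ii) Take $u\in nB$ with $u+a\in(n+1)B$, and put $x=(h-1)u$. Since $x+ia=i(u+a)+(h-1-i)u$, part (i) applies with $k=(h-1)n$.
\end{proof}

\section{Existence of minimal bases}\label{sec:minimal}

The construction in \cite{llp} uses digit expansions.\footnote{In the arXiv version it depends on Lemma 3 there, according to which every quotient has a system of representatives $\Lambda$ with $\Lambda=-\Lambda$. This fails for $\Q/\Z$, because of the coset $\frac12+\Z$. Our proof does not need such systems.} We argue instead that either $G$ splits into $h$ infinite summands, or a basis with unique representations can be chosen greedily. The greedy step is the one Nathanson \cite{na} used in $\Z$. For $h=2$, a transfinite construction of this kind is due to Konyagin and Lev \cite{kl}.

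Call a set \textit{small} if its cardinality is less than $|G|$. Finite unions and finite sums of small subsets of $G$ are small. In this section a \textit{representation} is an expression as a sum of $h$ elements of $A$, the order of the terms being ignored. We call $A$ a \textit{$B_h$-set} if no element has two representations.

\begin{lemma}\label{lem:split}
If $e\cdot G$ is small for some $e\ge1$, then $G$ is a direct sum of $h$ infinite subgroups.
\end{lemma}

\begin{proof}
Let $K=\{x\in G:ex=0\}$, and let $M$ be the subgroup generated by a system of representatives of $G/K\cong e\cdot G$. Then $M$ is small. (If $G$ is countable, then $e\cdot G$ is finite, so $M$ is a finitely generated torsion group.) By the Pr\"ufer--Baer theorem, $K$ is a direct sum of finite cyclic groups. Let $K'$ be the sum of those in which some element of $M\cap K$ has a nonzero component, and $K''$ the sum of the others. Since $G=M+K$ and $M\cap K\subset K'$, we have $G=(M+K')\oplus K''$. As $M+K'$ is small, $K''$ has infinitely many cyclic summands. Divide them into $h$ infinite families, and add $M+K'$ to the first.
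\end{proof}

\begin{lemma}\label{lem:greedy}
Suppose that $|e\cdot G|=|G|$ for all $e\ge 1$. If $A$ is a small $B_h$-set and $g\notin hA$, then $A\cup\{x,\,g-(h-1)x\}$ is a $B_h$-set for some $x\in G$.
\end{lemma}

\begin{proof}
The set $T=\bigcup_{i=0}^h i(A\cup\{g\})$ is small. Put $e=(h^2)!$ and choose $x$ with $ex$ outside the small sets $(e/k)\cdot(T-T)$, $1\le k\le h^2$. Then $kx\notin T-T$ for $0<|k|\le h^2$.

A sum of $i$ copies of $x$, $j$ copies of $g-(h-1)x$ and $h-i-j$ elements of $A$ lies in $(i-(h-1)j)x+T$. If two such sums are equal, with parameters $(i,j)$ and $(i',j')$ where $j\ge j'$, it follows that
\[
i-i'=(h-1)(j-j').
\]
If $j>j'$, then $i+j\le h$ forces $(i,j)=(h-1,1)$ and $(i',j')=(0,0)$, contrary to $g\notin hA$. So $(i,j)=(i',j')$, and the remaining terms agree because $A$ is a $B_h$-set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:minimal}]
It is enough to find $A$ with $hA=G$ such that every $a\in A$ occurs in the unique representation of infinitely many elements. Deleting $a$ then removes these elements from $hA$. The order of $A$ is exactly $h$: if $(h-1)A\sim G$, then almost every element has a representation containing any prescribed one of $h+1$ fixed members of $A$, and so has at least two representations.

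\smallskip
\noindent\textit{Case 1: some $e\cdot G$ with $e\ge1$ is small.} Write $G=G_1\oplus\dots\oplus G_h$ as in Lemma \ref{lem:split} and, following \cite{llp}, take $A=(G_1\cup\dots\cup G_h)\setminus\{0\}$. Each element of $G_j$ is a sum of two nonzero elements of $G_j$. Hence $A\cup\{0\}\subset 2A\subset\dots\subset hA$, and $hA=G$. An element with $h$ nonzero components has just one representation, and each $a\in A$ is a component of infinitely many such elements.

\smallskip
\noindent\textit{Case 2: no such $e\cdot G$ is small.} Enumerate $G$ as $(g_\alpha)_{\alpha<|G|}$ and start from the empty set. At stage $\alpha$, the elements chosen earlier form a $B_h$-set, which is small since it has at most $2|\alpha|$ elements. If $g_\alpha$ has no representation yet, adjoin the two elements given by Lemma \ref{lem:greedy}, which provide one. The union of a chain of $B_h$-sets is a $B_h$-set, so the recursion passes through limit stages and ends with a $B_h$-set $A$ satisfying $hA=G$. Each $a\in A$ occurs in the infinitely many sums $a+(h-1)b$, $b\in A$.
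\end{proof}

\section{The function $E_G$}\label{sec:e}

We keep the test element and the extremal example of \cite{llp}. The test element now gives an explicit relation, so the upper bound needs no criterion for regularity in terms of subgroups.

\begin{proof}[Proof of Theorem \ref{th:e}]
Let $hA\sim G$ and let $a_1,\dots,a_h,b$ be distinct elements of $A$. Choose a further element $c\in A$ such that
\[
y=a_1+\dots+a_h+b-c\in hA.
\]
Since $y\ne a_1+\dots+a_h$, an expression of $y$ as a sum of $h$ elements of $A$ omits some $a_i$. With $B=A\setminus\{a_i\}$, the element $y+c$ lies in both $(h+1)B$ and $a_i+hB$. So $a_i$ is regular by Lemma \ref{lem:absorb}(ii), and $E_G(h)\le h-1$.

In $G=\F_2[t]$, the set $A=\{1,t,\dots,t^{h-2}\}\cup t^{h-1}\F_2[t]$ satisfies $hA=G$. Each $t^i$ with $i\le h-2$ is exceptional, since no other element of $A$ involves this monomial.

Finally, let $hA\sim\Q$, $a\in A$ and $B=A\setminus\{a\}$. The set $A$ lies in at most two cosets of the subgroup generated by $B-B$. This subgroup therefore has finite index, so it is $\Q$. For $b\in B$ we get $a-b\in nB-nB$ for some $n$, and $a$ is regular by Lemma \ref{lem:absorb}(ii).
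\end{proof}

\section{The function $X_G$}\label{sec:x}

\subsection{General bounds}
Let $hA\sim G$ and let $a\in A$ be regular. After a translation, $a=0$. Then $B=A\setminus\{0\}$ is a basis, and
\[
U=B\cup 2B\cup\dots\cup hB\sim G.
\]
Let $D\subset\{1,\dots,h\}$ be the set of differences $j-i$ with $1\le i<j\le h+1$ and $iB\cap jB\ne\emptyset$. Adding $h+1-j$ elements of $B$ to a common element, we obtain for each $d\in D$ an element
\[
u_d\in(h+1)B\cap(h+1-d)B.
\]

\begin{lemma}\label{lem:gcd}
The set $D$ generates $\Z$.
\end{lemma}

\begin{proof}
For $x\in U$, fix $\ell(x)\in\{1,\dots,h\}$ with $x\in\ell(x)B$. Work modulo the subgroup generated by $D$. If $b\in B$ and $x,x+b\in U$, then $\ell(x+b)\equiv\ell(x)+1$ by the definition of $D$. Hence, for a fixed $z\in nB$, we have $\ell(x+z)\equiv\ell(x)+n$ for almost all $x$. Since $B$ is a basis, some $z$ lies in both $nB$ and $(n+1)B$ for some $n$. Thus $1\equiv0$.
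\end{proof}

The next lemma is the key point. Its first step is the familiar Cauchy--Davenport argument for subset sums.

\begin{lemma}\label{lem:multiple}
For every $m\ge1$, we have $mB\cup 2mB\cup\dots\cup hmB\sim G$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:gcd}, a nonempty proper subset $\Sigma$ of $\Z/m\Z$ is strictly smaller than $\Sigma\cup(\Sigma+d)$ for some $d\in D$. Starting from $\{0\}$, we can thus choose $d_1,\dots,d_{m-1}\in D$, not necessarily distinct, whose subset sums cover $\Z/m\Z$.

Almost every $y\in G$ can be written as
\[
y=x+u_{d_1}+\dots+u_{d_{m-1}},\qquad x\in U.
\]
Expand $x$ into between $1$ and $h$ elements of $B$, and each $u_{d_j}$ into either $h+1$ or $h+1-d_j$ elements of $B$. These choices can be made so that the total number of terms is divisible by $m$. That number is positive and less than $m(h+1)$, so it is one of $m,2m,\dots,hm$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:x}(i) and \ref{th:torsion}(i)]
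Let $m=\min D$, so that $m\le h-1$ by Lemma \ref{lem:gcd}. We finish as in \cite{eg}. For $1\le i\le h$, expanding $i-1$ copies of $u_m$ in the shorter way and $h-i$ in the longer way gives
\[
(h-1)u_m\in\bigl(h^2-1-(i-1)m\bigr)B.
\]
Hence $(h-1)u_m+imB\subset(h^2-1+m)B$ for all these $i$, and Lemma \ref{lem:multiple} yields $\ord^*_G(B)\le h^2-1+m\le h^2+h-2$.

If $G$ has exponent $e$, then $0\in eB$, so $eB\subset 2eB\subset\dots\subset heB$. Lemma \ref{lem:multiple} with $m=e$ gives $heB\sim G$.

Lastly, the minimal basis of Theorem \ref{th:minimal} has a regular element by Theorem \ref{th:e}, so $X_G(h)\ge h+1$.
\end{proof}

\subsection{Lower bounds}
As in \cite{llp}, examples are lifted from a finite quotient $\pi:G\to Q$. Suppose that $C\subset Q$ satisfies $C\cup\dots\cup hC=Q$, and that $N$ is the least positive integer with $NC=Q$. Then
\begin{equation}\label{eq:lift}
X_G(h)\ge N.
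\end{equation}
Indeed, if $0\in C$ then $N\le h$. Otherwise $A=\pi^{-1}(C)\cup\{0\}$ satisfies $hA=G$, and $A\setminus\{0\}$ has order $N$ because the fibres of $\pi$ are infinite.

For the quadratic bound, \cite{llp} quotes an example of Plagne \cite{pl}. We obtain one directly by the standard lattice argument for double-loop networks (compare \cite{wc}).

\begin{proof}[Proof of Theorem \ref{th:x}(ii)]
If $h=2$, put $(r,s,k)=(1,1,2)$. Otherwise let $(r,s,k)$ be $(t-1,t,t+1)$, $(t,t+1,t)$ or $(t,t+1,t+1)$, according as $h+2$ is $3t$, $3t+1$ or $3t+2$. In each case $r+s+k=h+2$, $k\ge2$, $\gcd(r,s)=1$ and
\[
g:=rs+k(r+s)=\lfloor h(h+4)/3\rfloor+1.
\]
Let $Q$ be the quotient of $\Z^2$ by the lattice spanned by $v=(r+k,-k)$ and $w=(-k,s+k)$, so that $|Q|=g$. Let $C=\{c_1,c_2\}$ be the image of the unit vectors. Since $Q/\langle c_1-c_2\rangle\cong\Z/(r\Z+s\Z)$ is trivial, $Q$ is cyclic with generator $c_1-c_2$. Hence $Q$ is a quotient of $G$, and $N=g-1$.

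Represent a given element of $Q$ by $(i,j)\in\N^2\setminus\{(0,0)\}$ with $i+j$ least. Subtracting $v$ or $w$ shows that $i<r+k$ and $j<s+k$. Subtracting $v+w=(r,s)$ shows that $i<r$, or $j<s$, or $(i,j)=(r,s)$. In all cases $i+j\le h$, so \eqref{eq:lift} applies.
\end{proof}

The second example is that of \cite{llp}, written in symmetric coordinates.

\begin{proof}[Proof of Theorem \ref{th:torsion}(ii)]
Let $n$ be the largest integer not divisible by $p$ with $n(p-1)\le 2h+1$. Then $n\ge2$ and $(n+2)(p-1)\ge 2h+2$. Let $Q=\F_p^n/\langle(1,\dots,1)\rangle$, a quotient of $G$, and let $C=\{c_1,\dots,c_n\}$ be the image of the unit vectors.

Write the $p$ representatives of an element of $Q$ with coordinates in $\{0,\dots,p-1\}$. Their coordinate sums have average $n(p-1)/2<h+1$, so one of these sums is at most $h$. Also $0\in pC$ and $p\le h$. Thus $C\cup\dots\cup hC=Q$. Since $p\nmid n$, the set $C-c_n$ consists of $0$ and a linear basis of $Q$. Hence $N=(n-1)(p-1)\ge 2h-3p+5$, and \eqref{eq:lift} applies. For $p=2$ we have $n=2h+1$ and $N=2h$, which matches part (i).
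\end{proof}

\section{The function $S_G$}\label{sec:s}

As in \cite{cp,llp}, we play two facts against each other: an element whose deletion is costly is needed somewhere along every short progression, while a sum has only $h$ terms. No invariant average is required to compare them, because a box is partitioned exactly by the lines in each of its directions.

\begin{proof}[Proof of Theorem \ref{th:s}]
Theorem \ref{th:minimal} gives $S_G(h)\ge h+1$.

Let $hA\sim G$, translated so that $0\in A$. Let $a_1,\dots,a_n$ be distinct nonzero elements of $A$ such that each $B_j=A\setminus\{a_j\}$ has order greater than $2h$. Since $0\in B_j$, we have $hB_j\subset(h+i)B_j$ for $i\ge0$. So Lemma \ref{lem:absorb}(i) with $k=h$ shows that
\begin{equation}\label{eq:line}
\{x,\,x+a_j,\,\dots,\,x+(h-1)a_j\}\not\subset hB_j\qquad\text{for every }x\in G.
\end{equation}
Let $P=\{0,\dots,h-1\}^n$. Choose $x_0$ such that
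\[
x_0+t_1a_1+\dots+t_na_n\in hA\qquad\text{for all }t\in P,
\]
and for each $t\in P$ fix one expression of this element as a sum of $h$ elements of $A$. Count the pairs $(t,j)$ such that $a_j$ occurs in the expression attached to $t$. Each $t$ belongs to at most $h$ pairs. For each $j$, the box $P$ is the disjoint union of $h^{n-1}$ lines in the $j$th direction, and each line supplies a pair by \eqref{eq:line}. Therefore
\[
nh^{n-1}\le h\cdot h^n,
\]
that is, $n\le h^2$. This proves that $S_G(h)\le 2h$.

For $h=2$ we shorten the argument of \cite{llp}. Suppose that $2A\sim G$ and $\ord_G^*(A\setminus\{a'\})>3$ for some $a'\in A$, and let $a$ be any other element of $A$. Put $V=2A\setminus\{a+a'\}$, so that $V\sim G$. Choose $y\notin 3(A\setminus\{a'\})$ with $y-a\in V$, and then $c\in A\setminus\{a,a'\}$ with $y-c\in V$. Neither $y-a$ nor $y-c$ lies in $2(A\setminus\{a'\})$, so
\[
y-a=a'+b,\qquad y-c=a'+d
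\]
with $b,d\in A\setminus\{a\}$. Then $a+b=c+d$, and Lemma \ref{lem:absorb}(ii) with $n=1$ gives $\ord^*_G(A\setminus\{a\})\le3$. Hence $S_G(2)=3$.
\end{proof}

\end{document}
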